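# Gaussian bounds for kinetic diffusions from one differential inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Gaussian bounds of Konakov, Menozzi and Molchanov [KMM, Theorem 2.1] without a parametrix series. A small change in the exponent of the frozen Gaussian makes it a supersolution or a subsolution, up to a nonsingular error. Itô's formula then gives the existence of the density and both bounds at once. An appendix shows that the other theorem of [KMM], the local limit theorem, is false under its printed hypotheses.

## 1. Statement and background

Write $z=(x,y)$ and $z'=(x',y')$ for points of $\mathbb R^d\times\mathbb R^d$. Let $Z=(X,Y)$ be any weak solution of
$$dX_t=b(Z_t)\,dt+\sigma(Z_t)\,dW_t,\qquad dY_t=X_t\,dt,\qquad Z_0=z.$$
With $a=\sigma\sigma^*$, the generator is $L=\frac12\operatorname{tr}(aD_x^2)+b\cdot\nabla_x+x\cdot\nabla_y$. We assume that $b$ is bounded and Borel and that, for some $\lambda>0$ and $\alpha\in(0,1]$,
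$$\lambda I\le a\le\Lambda I,\qquad \|a(z)-a(w)\|\le [a]_\alpha|z-w|^\alpha .$$
Hypotheses (UE) and (B) of [KMM] imply this with $\alpha=1$. Fix $T>0$. Constants $C$ may change from line to line and depend only on $T,d,\lambda,\Lambda,\alpha,[a]_\alpha,\|b\|_\infty$. Set
$$J_t(z,z')=\frac{|x'-x|^2}{4t}+\frac{3\,|y'-y-\frac t2(x+x')|^2}{t^3},\qquad
\widehat p_c(t,z,z')=\frac{c^d3^{d/2}}{(2\pi t^2)^d}\,e^{-cJ_t(z,z')}.$$
The kernel $\widehat p_c$ is Kolmogorov's Gaussian transition density for $b=0$, $a=(2/c)I$, so it has the semigroup property.

**Theorem.** *Let $c=\min\{\lambda/(2\Lambda^2),\lambda/3\}$. For $0<t\le T$, the variable $Z_t$ has a density such that, for all $z'$,*
$$C^{-1}\widehat p_{1/c}(t,z,z')-Ct\ \le\ p(t,z,z')\ \le\ C\,\widehat p_c(t,z,z').\tag{1}$$

This contains all of [KMM, Theorem 2.1]. The upper bound is the same. Where $J_t\le C_0$, the kernel $\widehat p_{1/c}$ is at least a constant times $t^{-2d}e^{-C_0/c}$. There (1) gives $p\ge(2C)^{-1}\widehat p_{1/c}$ for $t\le t_0(C_0,c,C)$, which is their partial lower bound.

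### Previous work

References are from memory, and I could not run a literature search.

- Levi's parametrix was applied to such operators by Weber [W], Polidoro [P1] and Di Francesco–Pascucci [DP]. Polidoro [P2] obtained global lower bounds through a Harnack inequality.
- Delarue–Menozzi [DM] proved global two-sided bounds for a class containing the equation of [KMM], using a parametrix and stochastic control. Rougher coefficients are treated in [CMPZ].
- For divergence-form operators, Gaussian bounds follow from De Giorgi–Moser theory; see [LPP].

The simplest proof I know is the parametrix proof, with a priori regularity avoided as in Bass–Perkins [BP] and Menozzi [M]. It has four stages:

1. Estimate a frozen Gaussian.
2. Justify a Duhamel equation for the unknown law.
3. Iterate it, bound all the iterated space-time convolutions, and show that the series converges to that law.
4. Extract the lower bound from the series.

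### What is new

The contribution is the proof, since bounds of this kind are known. We keep stage 1 and replace stages 2–4 by a pointwise inequality and Itô's formula. There is no integral equation, convolution estimate or iteration. The proof uses no Markov property, uniqueness, smoothing of coefficients or prior existence of a density.

Freezing along the backward characteristic comes from [KMM], and integrating over the freezing point appears in [BP]. Turning frozen kernels into barriers is an old idea for elliptic equations (Serrin [S]). The function $V$ below is the usual exponential supermartingale weight. I have not seen the barriers (5) used for this problem.

## 2. Proof of the theorem

### Step 1. The frozen quadratic form

Fix $z'$. We work with functions of $(\tau,z)\in(0,T]\times\mathbb R^{2d}$, where $\tau$ is the remaining time. Put $\theta_\tau z=(x,y+\tau x)$ and
$$\tilde a_\tau=a(\theta_{-\tau}z'),\qquad B_\tau=\begin{pmatrix}I\\ \tau I\end{pmatrix},\qquad \Sigma_\tau=\int_0^\tau B_r\tilde a_rB_r^*\,dr,\qquad \xi=\theta_\tau z-z',$$
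$$Q=\tfrac12\langle\Sigma^{-1}\xi,\xi\rangle,\qquad v=\nabla_xQ=B^*\Sigma^{-1}\xi,\qquad M=D_x^2Q=B^*\Sigma^{-1}B .$$
Ellipticity gives $\lambda\Gamma_\tau\le\Sigma_\tau\le\Lambda\Gamma_\tau$, where $\Gamma_\tau=\int_0^\tau B_rB_r^*\,dr$. Inverting a $2\times2$ matrix gives
$$\det\Gamma_\tau=\Big(\frac{\tau^4}{12}\Big)^d,\qquad
\langle\Gamma_\tau^{-1}\xi,\xi\rangle=\frac{|\xi_1|^2}{\tau}+\frac{12|\xi_2-\frac\tau2\xi_1|^2}{\tau^3}=4J_\tau,\qquad B_\tau^*\Gamma_\tau^{-1}B_\tau=\frac4\tau I .$$
Consequently
$$\frac{2J_\tau}{\Lambda}\le Q\le\frac{2J_\tau}{\lambda},\qquad 0\le M\le\frac4{\lambda\tau}I,\qquad |v|^2\le2\|M\|Q\le\frac{8Q}{\lambda\tau}.\tag{2}$$
The vector $z-\theta_{-\tau}z'=(\xi_1,\xi_2-\tau\xi_1)$ has squared length at most $C\tau Q$. Hence
$$\|a(z)-\tilde a_\tau\|\le C(\tau Q)^{\alpha/2}.\tag{3}$$

The operator $\partial_\tau-x\cdot\nabla_y$ annihilates $\xi$, and $\partial_\tau\Sigma=B\tilde aB^*$. Therefore
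$$(\partial_\tau-x\cdot\nabla_y)Q=-\tfrac12\langle\tilde av,v\rangle,\qquad \partial_\tau\log\det\Sigma=\operatorname{tr}(\tilde aM).$$
Write $\mathcal H=\partial_\tau-L$. For a constant $\beta$, the chain rule now gives
$$\frac{\mathcal He^{-\beta Q}}{e^{-\beta Q}}=\beta\Big(\tfrac12\operatorname{tr}(aM)+\tfrac12\langle(\tilde a-\beta a)v,v\rangle+b\cdot v\Big).\tag{4}$$

### Step 2. The barriers

The frozen Gaussian corresponds to $\beta=1$, for which the quadratic term in (4) has no sign. We give it a sign by moving $\beta$ slightly. Set
$$\delta(\tau)=\frac12\Big(\frac\tau T\Big)^{\alpha/4},\qquad K=\frac{16d\Lambda+24T\|b\|_\infty^2}{\alpha\lambda},$$
$$\boxed{\;U_\pm=\frac{\exp\big(-Q\pm\delta\,(Q+K)\big)}{(2\pi)^d\sqrt{\det\Sigma}},\qquad V=\exp\Big(-\frac{\lambda}{4\Lambda}Q\Big).\;}\tag{5}$$
Since $\delta\le\frac12$, Step 1 and the choice of $c$ give
$$C^{-1}\widehat p_{1/c}\le U_-\le U_+\le C\widehat p_c,\qquad e^{-Q/4}\le V\le e^{-cJ_\tau}\le C\widehat p_c,\tag{6}$$
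with the kernels evaluated at $(\tau,z,z')$.

**Lemma.** *With $k=\|b\|_\infty^2/\lambda$,*
$$\mathcal HV\ge-kV,\qquad \mathcal HU_+\ge-CV,\qquad \mathcal HU_-\le CV.$$

*Proof.* Take $\beta=\lambda/(4\Lambda)$ in (4). The trace is nonnegative and $\tilde a-\beta a\ge\frac\lambda2I$. So the bracket is at least $\frac\lambda4|v|^2-|b||v|\ge-k$. This proves the first inequality.

For $U_\pm$, put $\beta=1\mp\delta\in[\frac12,\frac32]$ and
$$A=\pm(\tilde a-\beta a)=\delta a\pm(\tilde a-a).$$
Adding to (4) the terms from the time derivatives of $\delta$ and $\det\Sigma$ yields
$$\pm\frac{\mathcal HU_\pm}{U_\pm}=\frac{\alpha\delta}{4\tau}(Q+K)-\frac12\operatorname{tr}(AM)+\beta\Big(\frac12\langle Av,v\rangle\pm b\cdot v\Big).\tag{7}$$

*Case 1: $\|a-\tilde a\|\le\lambda\delta/2$.* Then $\frac12\lambda\delta I\le A\le2\Lambda\delta I$. Completing the square and using $\delta^2\ge\tau/(4T)$, we get
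$$\frac12\langle Av,v\rangle\pm b\cdot v\ \ge\ -\frac{\|b\|_\infty^2}{\lambda\delta}\ \ge\ -\frac{4T\|b\|_\infty^2}{\lambda}\cdot\frac\delta\tau .$$
By (2), the right side of (7) is therefore at least
$$\frac\delta\tau\Big(\frac{\alpha K}4-\frac{4d\Lambda}\lambda-\frac{6T\|b\|_\infty^2}\lambda\Big)=0 .$$

*Case 2: $\|a-\tilde a\|>\lambda\delta/2$.* Then (3) gives $\tau^{\alpha/4}\le C(\tau Q)^{\alpha/2}$, that is, $1/\tau\le CQ^2$. By (2), the right side of (7) has absolute value at most $C(1+Q)/\tau$. Also $U_\pm\le C\tau^{-2d}e^{-Q/2}$. Thus
$$|\mathcal HU_\pm|\le C(1+Q)\,Q^{4d+2}e^{-Q/2}\le Ce^{-Q/4}\le CV.\qquad\square$$

### Step 3. Itô's formula

Let $0<\varepsilon<t\le T$, and let $F$ be one of $U_+$, $U_-$, $e^{k\tau}V$. On $[\varepsilon,t]\times\mathbb R^{2d}$, the function $F$ is $C^1$ in $\tau$ and smooth in $z$, and $F$, $\nabla_xF$, $\mathcal HF$ are bounded. Itô's formula for $F(t-s,Z_s)$ gives
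$$\mathbb EF(\varepsilon,Z_{t-\varepsilon})=F(t,z)-\int_\varepsilon^t\mathbb E\,\mathcal HF(\tau,Z_{t-\tau})\,d\tau.\tag{8}$$
Taking $F=e^{k\tau}V$ shows that $\mathbb EV(\tau,Z_{t-\tau})\le e^{kT}V(t,z)$ for all $0<\tau\le t$. Taking $F=U_\pm$ then gives
$$\mathbb EU_+(\varepsilon,Z_{t-\varepsilon})\le U_+(t,z)+CtV(t,z),\qquad
\mathbb EU_-(\varepsilon,Z_{t-\varepsilon})\ge U_-(t,z)-CtV(t,z).$$
By (6) and $V\le1$, for every $z'$,
$$\mathbb E\,\widehat p_{1/c}(\varepsilon,Z_{t-\varepsilon},z')\le C\widehat p_c(t,z,z'),\qquad
\mathbb E\,\widehat p_c(\varepsilon,Z_{t-\varepsilon},z')\ge C^{-1}\widehat p_{1/c}(t,z,z')-Ct.\tag{9}$$

As a function of $z'$, each left side is the density of $\theta_\varepsilon Z_{t-\varepsilon}$ plus an independent centred Gaussian whose covariance is a fixed multiple of $\Gamma_\varepsilon$. These variables converge in law to $Z_t$ as $\varepsilon\to0$. Integrating (9) against $0\le f\in C_c(\mathbb R^{2d})$ and passing to the limit gives
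$$\int f\,\big(C^{-1}\widehat p_{1/c}(t,z,\cdot)-Ct\big)\ \le\ \mathbb Ef(Z_t)\ \le\ C\int f\,\widehat p_c(t,z,\cdot).$$
Hence $Z_t$ has a density satisfying (1) almost everywhere. After a change on a null set, it satisfies (1) everywhere. $\blacksquare$

## 3. Two complements

The proof of [KMM, Theorem 2.1] is complete. The following results go beyond its statement.

**Continuity.** *The density has a version continuous in $z'$. This version therefore satisfies (1) at every point.*

*Proof.* The functions $m^\pm_\varepsilon(z')=\mathbb EU_\pm(\varepsilon,Z_{t-\varepsilon})$ are continuous by bounded convergence. For $\varepsilon'<\varepsilon$, the Lemma and (8) give
$$m_\varepsilon^--C\varepsilon\le m^-_{\varepsilon'}\le m^+_{\varepsilon'}\le m_\varepsilon^++C\varepsilon .$$
Moreover $U_+-U_-\le2\delta(Q+K)U_+\le C\delta\,\widehat p_c$. By (1) and the semigroup property, $m_\varepsilon^+-m_\varepsilon^-\le C\delta(\varepsilon)t^{-2d}$. So $m_\varepsilon^+$ converges uniformly to a continuous function $m$.

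To identify $m$, take $f\in C_c$. In $\int fm_\varepsilon^+=\mathbb E\int fU_+\,dz'$, substitute $z'=\theta_\varepsilon Z_{t-\varepsilon}+S_\varepsilon u$, where $S_\varepsilon=\operatorname{diag}(\varepsilon^{1/2}I,\varepsilon^{3/2}I)$. For each $u$ we have $z'\to Z_t$ and
$$S_\varepsilon^{-1}\Sigma_\varepsilon S_\varepsilon^{-1}=\int_0^1B_r\tilde a_{\varepsilon r}B_r^*\,dr\longrightarrow\int_0^1B_r\,a(Z_t)B_r^*\,dr .$$
Thus $U_+\det S_\varepsilon$ tends to a Gaussian probability density in $u$, and it is dominated by $Ce^{-|u|^2/C}$. Dominated convergence gives $\int fm=\mathbb Ef(Z_t)$. $\square$

**Global lower bound.** *If the solutions form a Markov family, as they do under (B), then $p(t,z,z')\ge C^{-1}t^{-2d}e^{-CJ_t(z,z')}$ for all $z,z'$ and $0<t\le T$.*

This was left open in [KMM] and is known from [DM]. The proof is standard chaining.

*Proof.* Let $J=J_t(z,z')$. The path $z_s=(x_s,y_s)$ starting at $z$ with
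$$\dot y_s=x_s,\qquad \dot x_s=\frac{x'-x}{t}+\frac{6(t-2s)}{t^3}\Big(y'-y-\frac t2(x+x')\Big)$$
reaches $z'$ at time $t$ and satisfies $|\dot x_s|^2\le24J/t$. For a positive integer $n\ge J$, put $h=t/n$ and
$$R_j=z_{jh}+\{|x|\le h^{1/2},\ |y|\le h^{3/2}\}.$$
Since $|\dot x_s|^2\le24/h$, we have $J_h\le C_0$ on $R_j\times R_{j+1}$ for an absolute constant $C_0$.

Choose $n=\lceil J+T/t_0\rceil$, where $t_0$ corresponds to this $C_0$. Then $p(h,\cdot,\cdot)\ge C^{-1}h^{-2d}$ on $R_j\times R_{j+1}$, while $|R_j|$ is a constant times $h^{2d}$. The Markov property gives $\mathbb P(Z_t\in G)\ge C^{-n}h^{-2d}|G|$ for every Borel $G\subset R_n$. Shrink $G$ to $z'$, and use $h\le t$ and $n\le J+C$. $\square$

## Appendix. The local limit theorem is false as printed

The source contains one other theorem, Theorem 4.1. This appendix shows why it cannot be reproved at its stated strength. Nothing above depends on the appendix.

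That theorem concerns a Markov chain with step $h=T/N$ and i.i.d. innovations $(\eta^1_j,\eta^2_j)$. Its first component is
$$X^h_{(j+1)h}=X^h_{jh}+h\,b(Z^h_{jh})+\sqrt h\,\sigma(Z^h_{jh})\eta^1_{j+1}.$$
The hypotheses are ellipticity (UE), bounded Lipschitz $C^1$ coefficients (B), a prescribed innovation covariance (A1), and a smoothness and moment condition (A2) indexed by an integer $S'$. Up to constants depending on $T$, the claim for the chain's density $p_h$ is
$$|p_h-p|(T,z,z')\le O(\sqrt h)\Big[(1+|x|+|x'|)\sup_{1\le u\le2}\widehat p_{c'}(uT,z,z')+\frac1{1+J_T(z,z')^{S'-1}}\Big]\tag{10}$$
for some $c'>0$, uniformly in $z,z'$.

**The example.** Take $d=2$, $z=0$, $b=0$ and $\sigma=s(x)I$, where in polar coordinates
$$s(x)=1+\phi(r)\cos3\vartheta .$$
Here $0\le\phi\le\frac12$ is smooth on $(0,\infty)$, vanishes for $r\ge1$, and equals $r/\log(1/r)$ near $0$. Both $\phi'$ and $\phi/r$ tend to $0$ at the origin, so $s\in C^1$. Thus (UE) and (B) hold.

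Fix $n\ge2$. Let $\zeta_0,\dots,\zeta_{n-1}$ be i.i.d. vectors in $\mathbb R^2$ whose coordinates are independent, centred, of variance one, and have $C_c^\infty$ densities. Let only the first coordinate have a nonzero third moment. As in [KMM, §4.4], set
$$\eta^1=n^{-1/2}\sum_i\zeta_i,\qquad \eta^2=n^{-1/2}\sum_i(1-i/n)\zeta_i .$$
This pair has the covariance (A1). It is a surjective linear image of $(\zeta_i)$, so it has a $C_c^\infty$ density and satisfies (A2) for every $S'$. The only nonzero third moment of $\eta^1$ is that of its first coordinate, which we call $\mu$.

**Proposition.** *In this example, (10) with $S'=3$ fails for some $T\in[1,2]$.*

*Proof.* Suppose that it holds for every $T\in[1,2]$. Let $\mathbb D$ be the open unit disc.

*Uniformity in time.* Integrate (10) in $y'$. For each $T$ there is then an integer $m$ such that
$$|\mathbb Ef(X_T^{T/N})-\mathbb Ef(X_T)|\le m\sqrt{T/N}\,\|f\|_{L^1}\qquad\text{for all }N\ge m,\ f\in C_c(\mathbb D).\tag{11}$$
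For fixed $N$ and $f$, both expectations are continuous in $T$. So the set of $T$ for which a given $m$ works is closed. By Baire's theorem, one $m$ works on an interval $[t_1,t_2]$, with rational $t_1<t_2$. Let $h\to0$ with $t_1/h$ and $t_2/h$ integers. For small $h$, (11) applies at every grid time in this interval.

*An inequality for test functions.* Fix $f\in C_c^\infty(\mathbb D)$. Summing over $t_1\le jh<t_2$, Taylor's and Itô's formulas give
$$\mathbb Ef(X^h_{t_2})-\mathbb Ef(X^h_{t_1})=h\sum_j\mathbb E\Big[\Big(Lf+\frac{\mu\sqrt h}6s^3\partial_1^3f\Big)(X^h_{jh})\Big]+O(h),$$
$$\mathbb Ef(X_{t_2})-\mathbb Ef(X_{t_1})=h\sum_j\mathbb E\,Lf(X_{jh})+o(\sqrt h).$$
For the last error term, note that $Lf=\frac12s^2\Delta f$ has a bounded, uniformly continuous gradient. Also $X$ is a martingale with $\mathbb E|X_{t+u}-X_t|^2\le Cu$. Hence $\mathbb E[Lf(X_{t+u})-Lf(X_t)]=o(\sqrt u)$ uniformly in $t$.

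Subtract the two identities and divide by $\sqrt h$. Apply (11) to $f$, $Lf$ and $s^3\partial_1^3f$, and let $h\to0$. If $\nu$ denotes the density of $\int_{t_1}^{t_2}\mathbb P(X_t\in\cdot)\,dt$, we obtain
$$\Big|\int s^3\nu\,\partial_1^3f\Big|\le C'\big(\|f\|_{L^1}+\|\Delta f\|_{L^1}\big),\tag{12}$$
with $C'$ independent of $f$.

*The behaviour of $s^3\nu$ at the origin.* Put $\rho=s^2\nu$. By Itô's formula, $\frac12\Delta\rho$ is, as a distribution, the difference of the densities of $X_{t_2}$ and $X_{t_1}$. It is bounded by (1). A distribution with bounded Laplacian is locally $C^{1,1/2}$, by the classical Newtonian potential estimate and Weyl's lemma. The global lower bound of §3 gives $\rho(0)>0$. So on $\mathbb D$, for an affine function $\ell$,
$$s^3\nu=s\rho=\ell+\rho(0)\phi(r)\cos3\vartheta+O(r^{3/2}).\tag{13}$$

*The contradiction.* Take $f_\varepsilon=\chi\log(r^2+\varepsilon^2)$, where $\chi\in C_c^\infty(\mathbb D)$ equals $1$ for $r\le\frac12$. The function $\Delta\log(r^2+\varepsilon^2)$ is positive with integral $4\pi$. So the right side of (12) stays bounded as $\varepsilon\to0$. For $r\le\frac12$,
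$$\partial_1^3f_\varepsilon=\frac{16r^3\cos^3\vartheta}{(r^2+\varepsilon^2)^3}-\frac{12r\cos\vartheta}{(r^2+\varepsilon^2)^2},$$
and $\partial_1^3f_\varepsilon=O(r^{-3})$ on $\mathbb D$, uniformly in $\varepsilon\le1$. Against $\partial_1^3f_\varepsilon$, the affine term of (13) integrates to zero and the remainder contributes $O(1)$. Therefore
$$\int s^3\nu\,\partial_1^3f_\varepsilon=4\pi\rho(0)\int_0^{1/2}\frac{\phi(r)\,r^4}{(r^2+\varepsilon^2)^3}\,dr+O(1).$$
This tends to infinity, because $\phi(r)/r^2=1/(r\log(1/r))$ is not integrable at $0$. That contradicts (12). $\square$

The example does not exclude the rate $\sqrt h$ for smoother coefficients or for innovations with vanishing third moments. I do not prove a repaired local limit theorem here.
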